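# Almost every enrichment of an automaton with a cycle with exit generates an infinite group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klimann and Picantin proved that an automaton having a cycle with exit admits some choice of output permutations for which the generated group is infinite. We prove that almost every choice works. Over $k$ letters, all but a proportion $C/k$ of the choices give a level-transitive group that is not virtually solvable. The constant $C$ does not depend on the automaton, and the order $1/k$ is optimal. A level-transitive choice exists for every $k\ge2$. We also show that a uniformly random invertible Mealy automaton generates an infinite group with probability tending to 1 as the number of states or of letters grows. With a fixed number of states, it generically generates a free semigroup.

## 1. Introduction

An *automaton* $\mathcal A=(Q,\Sigma,\delta)$ is finite, deterministic and complete. Throughout, $k=|\Sigma|\ge 2$. We write $q\cdot w$ for the state reached from $q$ by reading the word $w$. A cycle *has an exit* if one of its states has two different successors.

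An *enrichment* is a family $\rho=(\rho_q)_{q\in Q}$ of permutations of $\Sigma$. It turns each state into an automorphism of the tree $\Sigma^*$ by the rule
$$q(iw)=\rho_q(i)\,(q\cdot i)(w).$$
These automorphisms generate a group $G(\mathcal A,\rho)$. A *random enrichment* has independent uniform $\rho_q$.

A group of tree automorphisms is *level-transitive* if it is transitive on $\Sigma^m$ for every $m$. Such a group is infinite. Its *local group* at $v\in\Sigma^*$ is the permutation group induced on the children of $v$ by the stabilizer of $v$.

### Previous results

- Antonenko [1] and Russyev [14] proved that if no cycle has an exit, then $G(\mathcal A,\rho)$ is finite for every $\rho$. Godin [7] described the generic group for several families of such automata.
- Klimann and Picantin [11] proved the converse: if some cycle has an exit, then $G(\mathcal A,\rho)$ is infinite for at least one $\rho$. For $k=2$, an infinite automaton group is automatically level-transitive [3, Lemma 3]. This fails for $k\geq3$.
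- Godin [8] proved that a random automaton generically gives an element of infinite order in three special classes: reversible, reset, and of polynomial activity. In the first two he also obtained exponential growth, using [6, 9, 13]. He states that the case of general invertible Mealy automata remains open.

### New results

**Theorem A.** *There are absolute constants $c,C>0$ such that the following hold for every automaton $\mathcal A$ over $k\geq 2$ letters that has a cycle with exit.*

1. *Some enrichment generates a level-transitive group. In fact, a proportion at least $c$ of all enrichments do.*
2. *For a random enrichment, with probability at least $1-C/k$, the group $G(\mathcal A,\rho)$ is level-transitive, all its local groups contain $\mathrm{Alt}(\Sigma)$, and it is not virtually solvable. In particular it has superpolynomial growth.*
3. *The order $1/k$ is optimal. If $\mathcal A$ has two states, level-transitivity fails with probability at least $1/(2k)$.*

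Together with [1, 14], this gives a dichotomy. For every automaton, the proportion of enrichments generating an infinite group is either $0$ or at least $\max(c,\,1-C/k)$.

**Theorem B.** *Choose $\delta$ and $\rho$ uniformly at random, with $N\ge2$ states and $k\ge2$ letters. The probability that the generated group is level-transitive, and hence infinite, tends to 1 as $N+k\to\infty$.*

Call $\mathcal A$ *$\varepsilon$-thick* if for all states $q,r$ there are at least $\varepsilon k$ letters $i$ with $q\cdot i=r$.

**Theorem C.** *Fix $N\ge2$ and $\varepsilon>0$.*

1. *For a random enrichment of any $\varepsilon$-thick automaton with $N$ states, with probability $1-O_{N,\varepsilon}(k^{-1/2})$ two of the states freely generate a free semigroup.*
2. *For uniformly random $\delta$ and $\rho$ with $N$ states, with probability $1-O_N(k^{-1/2})$ the states freely generate a free semigroup of rank $N$.*

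*In both cases the group then has exponential growth and elements of infinite order.*

In the case left open in [8], Theorem B settles generic infiniteness in all regimes. Theorem C settles the generic existence of elements of infinite order when the number of states is fixed. We do not claim elements of infinite order in the generality of Theorems A and B.

The proofs do not use [11]. Besides textbook facts, we use two published theorems, both only for Theorem A(2).

- **Dixon–Babai** [5, 2]. Two independent uniform permutations of $k$ points generate a group containing the alternating group with probability $1-O(1/k)$.
- **Gromov** [10]. A finitely generated group of polynomial growth is virtually nilpotent.

## 2. Collapsing enrichments

Automorphisms act on the left. The *section* $g|_v$ is defined by $g(vw)=g(v)\,g|_v(w)$. Thus
$$(gh)|_v=g|_{h(v)}\,h|_v,\qquad g^{-1}|_{g(v)}=(g|_v)^{-1},\qquad q|_v=q\cdot v .$$

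The *core* $K\subseteq Q$ is the set of states lying on a cycle or reachable from one. Put $n=|K|$. The core is nonempty and closed under transitions, and every state of $K$ has a predecessor in $K$.

**Lemma 1.** *If $\mathcal A$ has a cycle with exit, there are distinct $p,q\in K$ and letters $i,j$ with $p\cdot i=q\cdot j$. In particular $n\ge2$.*

*Proof.* Every core state has a successor, and one has at least two. So there are more than $n$ pairs $(q,r)\in K^2$ with $r$ a successor of $q$. Hence some $r$ has two predecessors in $K$. ∎

**Definition.** A partition of $\Sigma$, with equivalence relation $\approx$, is *compatible* with $\rho$ if for all $p,q\in K$ (possibly equal) and all $i,j\in\Sigma$,
$$p\cdot i=q\cdot j\quad\Longrightarrow\quad\bigl(i\approx j\iff\rho_p(i)\approx\rho_q(j)\bigr).$$
The enrichment is *collapsing* if the partition with one block is the only compatible partition.

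The idea is that of Stallings folding [17], applied to the dual automaton, but no facts about foldings are needed. The last step of the next proof is the standard argument that self-replicating groups are level-transitive; see [12].

**Proposition 2.** *Let $\rho$ be collapsing, and let $H\le G(\mathcal A,\rho)$ be generated by $K$. Then $H$ is level-transitive, and each of its local groups equals $\langle\rho_q:q\in K\rangle$.*

*Proof.* Write $i\sim j$ if some $h\in H$ satisfies $h(i)=j$ and $h|_i=1$. This is an equivalence relation.

Suppose $p\cdot i=q\cdot j=r$ with $p,q\in K$. The map $h\mapsto qhp^{-1}$ is a bijection from the elements of $H$ taking $i$ to $j$ onto those taking $\rho_p(i)$ to $\rho_q(j)$. For such $h$,
$$(qhp^{-1})|_{\rho_p(i)}=r\,(h|_i)\,r^{-1}.$$
So $\sim$ is compatible, and therefore has a single class. For all $i,j$ choose $t_{i,j}\in H$ with $t_{i,j}(i)=j$ and $t_{i,j}|_i=1$. In particular, $H$ is transitive on $\Sigma$.

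Sections of elements of $H$ lie in $H$, so $h\mapsto h|_v$ is a homomorphism $\mathrm{Stab}_H(v)\to H$. We show that it is onto. Let $a$ be a letter and $r\in K$. Write $r=q\cdot i$ with $q\in K$. Then
$$t_{\rho_q(i),a}\;q\;t_{a,i}$$
fixes $a$ and has section $r$ there. This proves surjectivity for $|v|=1$, and the general case follows by induction on $|v|$.

Hence every local group equals the group induced by $H$ on $\Sigma$, which is transitive. Level-transitivity follows by induction on the level. ∎

**Proposition 3.** *Every automaton with a cycle with exit has a collapsing enrichment.*

*Proof.* Call $(q,i)\in K\times\Sigma$ an *edge*, with *letter* $i$, *target* $q\cdot i$ and *value* $\rho_q(i)$. We assign values gradually, maintaining a set $B\subseteq\Sigma$ with $|B|\ge2$ and three properties.

- (i) Every assigned edge has its letter and its value in $B$, and each partial map $\rho_q$ is injective.
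- (ii) For every enrichment extending the assignment, $B$ lies in one block of every compatible partition.
- (iii) At most $|B|-1+u$ edges are assigned, where $u$ is the number of distinct targets of assigned edges.

To start, take $p,q,i,j$ from Lemma 1. If $i\ne j$, put $B=\{i,j\}$ and $\rho_p(i)=\rho_q(j)=i$. If $i=j$, choose $z\ne i$ and put $B=\{i,z\}$, $\rho_p(i)=i$ and $\rho_q(i)=z$. Properties (i)–(iii) hold in both cases.

Suppose $B\ne\Sigma$. Among the $n|B|$ edges with letter in $B$, some unassigned edge $f$ shares its target with another edge $e$. Indeed, otherwise at most $n-u$ of these edges would be unassigned. Then (iii) would give $n|B|\le |B|-1+n$, that is, $(n-1)(|B|-1)\le0$, which is false.

Given $f$, choose $e$ already assigned if possible. If this is impossible, write $e=(p,i)$ and give $e$ a value in $B$ not yet taken by $\rho_p$. Such a value exists by (i). This assignment increases $u$ by one, so (iii) still holds.

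Now give $f$ a value $z\notin B$, and add $z$ to $B$. Properties (i) and (iii) persist. In any compatible partition the letters of $e$ and $f$ are equivalent, so their values are equivalent too. This gives (ii).

When $B=\Sigma$, extend the partial injections to permutations, and choose $\rho_q$ arbitrarily for $q\notin K$. By (ii), the result is collapsing. ∎

## 3. Almost every enrichment is collapsing

**Proposition 4.** *There is an absolute constant $C_0$ such that, whenever $\mathcal A$ has a cycle with exit,*
$$\Pr(\rho\text{ is not collapsing})\le\frac1k+C_0\Bigl(\frac2k\Bigr)^{n-1}.$$
*For $k=2$ the second term can be omitted.*

### 3.1 A single partition

Let $P$ be a partition of $\Sigma$ into $b$ blocks of sizes $k_1,\dots,k_b$. Write $[i]$ for the block of $i$. Call $P$ *discrete* if $b=k$, and *intermediate* if $2\le b\le k-1$. Put
$$w(P)=\frac{b!\,k_1!\cdots k_b!}{k!}.$$
Since $x!\,y!\le(x+y-1)!$ for $x,y\geq1$, every intermediate partition satisfies
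$$w(P)\le\frac{b!\,(k-b+1)!}{k!}=\frac{k+1}{\binom{k+1}{b}}\le\frac2k.\tag{1}$$

Suppose $P$ is compatible. For each $r\in K$, the rule $[i]\mapsto[\rho_q(i)]$, for $q\in K$ with $q\cdot i=r$, is a well-defined partial injection on the set of blocks. Extend it to a permutation $f_r$ of the blocks. Then
$$\rho_q(i)\in f_{q\cdot i}([i])\qquad\text{for all }q\in K,\ i\in\Sigma.\tag{2}$$
For a fixed family $(f_r)_{r\in K}$, condition (2) prescribes the preimage of every block under every $\rho_q$ with $q\in K$. Its probability is therefore at most $(k_1!\cdots k_b!/k!)^n$. There are $(b!)^n$ families, so for any automaton
$$\Pr(P\text{ is compatible})\le w(P)^n.\tag{3}$$

For $n=2$ we need a small gain over (3).

**Lemma 5.** *Suppose $\mathcal A$ has a cycle with exit. There is an event $Z$ with $\Pr(Z)\le1/k$ outside which the discrete partition is not compatible, and such that every intermediate partition $P$ with $b$ blocks satisfies*
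$$\Pr(P\text{ is compatible and }Z\text{ fails})\le\frac{2(k-b)}k\,w(P)^n.$$

*Proof.* The proportion of blocks of $P$ that are not singletons is at most
$$\min\Bigl(1,\frac{k-b}{b}\Bigr)\le\frac{2(k-b)}k.$$
So it is enough to show that, outside $Z$, condition (2) forces one specified value of some $f_r$ or $f_r^{-1}$ to be a non-singleton block. The number of families in the union bound then drops by this factor.

*Case 1: there are distinct $p,q\in K$ and a letter $i$ with $p\cdot i=q\cdot i=r$.*

Let $Z$ be the event $\rho_p(i)=\rho_q(i)$. It has probability $1/k$, and it holds whenever the discrete partition is compatible. Outside $Z$, condition (2) puts two distinct letters in the block $f_r([i])$.

*Case 2: every letter permutes $K$.*

Let $Z$ be the event that the discrete partition is compatible. We bound its probability as in Godin's count of bireversible automata [8, §3]. By Lemma 1, some $r\in K$ has two predecessors in $K$; let $p$ be one of them. The sets $I_q=\{i:q\cdot i=r\}$, for $q\in K$, are disjoint and cover $\Sigma$, and $0<|I_p|<k$. On $Z$ the sets $\rho_q(I_q)$ are also disjoint, so $\rho_p(I_p)$ is determined by the other permutations. Hence
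$$\Pr(Z)\le\binom{k}{|I_p|}^{-1}\le\frac1k.$$

Now fix a largest block $B$ of $P$ and assume (2). Count the pairs $(q,i)\in K\times\Sigma$ with $\rho_q(i)\in B$. Since $(q,i)\mapsto(q\cdot i,i)$ is a bijection of $K\times\Sigma$, we get
$$n|B|=\sum_{s\in K}\bigl|f_s^{-1}(B)\bigr|.$$
Each summand is the size of a block, so it is at most $|B|$. All summands therefore equal $|B|\ge2$. In particular, the block $f_r^{-1}(B)$ is not a singleton. ∎

### 3.2 Summing over partitions

**Lemma 6.** *There is an absolute constant $C_0$ such that, for every $k$,*
$$\sum_{b=2}^{k-1}(k-b)\sum_{P\text{ with }b\text{ blocks}}w(P)^2\le C_0 .$$

*Proof.* Let $s(k,b)=\sum k_1!\cdots k_b!$, summed over ordered tuples of positive integers with sum $k$. Put $t=k-b$. There are $k!/(k_1!\cdots k_b!)$ ordered partitions with given block sizes, and each partition has $b!$ orderings. So the inner sum equals
$$T_t(b):=\frac{b!\,s(b+t,b)}{(b+t)!}.$$
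Note that $T_0(b)=T_t(1)=1$.

For $b\ge2$ and $t\ge1$,
$$s(k,b)=s(k-1,b-1)+\frac{k-1+b}{b}\,s(k-1,b).$$
Indeed, the tuples with last entry 1 give the first term. The others contribute $\sum(k_b+1)\,k_1!\cdots k_b!$, summed over tuples with sum $k-1$. By symmetry, $k_b+1$ can be replaced there by the mean $(k-1+b)/b$. It follows that
$$T_t(b)=\frac bk\,T_t(b-1)+\frac{k-1+b}{bk}\,T_{t-1}(b),\qquad k=b+t.\tag{4}$$

We use an elementary fact twice. If a nonnegative sequence satisfies $x_t\le\theta x_{t-1}+O(t^{-a})$ for large $t$, with $\theta<1$, then $x_t=O(t^{-a})$.

First, the second coefficient in (4) is at most $1/b+1/k\le5/6$. Induction on $b$ gives
$$T_t(b)=O_b(t^{1-b}).\tag{5}$$

Second, the same coefficient is at most $\frac tk\bigl(\frac2t+\frac1b\bigr)$. Since $b/k+t/k=1$,
$$T_t(b)\le\max\Bigl\{T_t(b-1),\ \Bigl(\frac2t+\frac1b\Bigr)T_{t-1}(b)\Bigr\}.$$
Put $M_t=\sup_{b\ge4}T_t(b)$. Then $M_0=1$, and induction on $b$ gives
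$$M_t\le\max\Bigl\{T_t(4),\ \Bigl(\frac2t+\frac15\Bigr)M_{t-1}\Bigr\}.$$
So each $M_t$ is finite. For $t\ge4$ the factor is at most $7/10$, and (5) yields $M_t=O(t^{-3})$.

In the sum of the lemma, the terms $b=2$ and $b=3$ are bounded by (5). The other terms total at most $\sum_{t\geq 1} tM_t<\infty$. ∎

*Proof of Proposition 4.* If $\rho$ is not collapsing and $Z$ fails, then some intermediate partition is compatible. By Lemma 5, (1) and Lemma 6, this has probability at most
$$\frac2k\Bigl(\frac2k\Bigr)^{n-2}\ \sum_{b=2}^{k-1}(k-b)\sum_{P\text{ with }b\text{ blocks}}w(P)^2\le C_0\Bigl(\frac2k\Bigr)^{n-1}.$$
For $k=2$ there are no intermediate partitions. ∎

## 4. Proof of Theorem A

**(1)** By Proposition 4, a random enrichment is collapsing with probability at least $1/2$, except possibly for finitely many pairs $(n,k)$. Being collapsing depends only on $(\rho_q)_{q\in K}$. So for each exceptional pair, Proposition 3 gives probability at least $(k!)^{-n}$. Now apply Proposition 2.

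**(2)** Taking $C\ge4$, we may assume $k\ge5$. Since $n\ge2$, Proposition 4 and the Dixon–Babai theorem show that, with probability at least $1-C/k$, the enrichment is collapsing and $\langle\rho_q:q\in K\rangle\supseteq\mathrm{Alt}(\Sigma)$. By Proposition 2, the group $G=G(\mathcal A,\rho)$ is then level-transitive, and all its local groups contain $\mathrm{Alt}(\Sigma)$.

Suppose $G$ is virtually solvable. Being infinite, it has a nontrivial solvable normal subgroup $R$. Let $va$, with $a\in\Sigma$, be a shortest word moved by $R$. The local group of $R$ at $v$ is a nontrivial solvable normal subgroup of the local group of $G$ at $v$. The latter is $\mathrm{Alt}(\Sigma)$ or $\mathrm{Sym}(\Sigma)$, which has no such subgroup for $k\ge5$. So $G$ is not virtually solvable. By Gromov's theorem, its growth is not polynomial.

**(3)** By the Bonferroni inequality, two random permutations have a common fixed point with probability at least
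$$k\cdot\frac1{k^2}-\binom k2\frac1{k^2(k-1)^2}=\frac1k-\frac1{2k(k-1)}\ge\frac1{2k}.$$
In that case the group is not transitive on $\Sigma$. ∎

## 5. Proof of Theorem B

If no cycle has an exit, then there is a cycle along which all $k$ letters agree. This has probability at most
$$\sum_{m\ge1}N^mN^{-km}\le2N^{1-k}\le 2^{2-k}.$$
By Theorem A, level-transitivity fails with probability at most $C/k+2^{2-k}$, uniformly in $N$. It therefore suffices to treat fixed $k$ and $N\to\infty$.

Fix a letter $a$. For a nonempty set $S\subseteq Q$ closed under transitions, call $|S|-|S\cdot a|$ its *defect*. We claim that for each fixed $d$, with probability tending to 1, no such set has defect at most $d$.

Let $|S|=m$. The probability that the letters other than $a$ map $S$ into itself is at most $(m/N)^m$. A self-map of $S$ whose image has at least $m-d$ points differs from a permutation in at most $d$ places. So there are at most $m!\,m^{2d}$ such maps. The expected number of closed sets of defect at most $d$ is thus at most
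$$\sum_{m=1}^N\binom Nm\frac{m!\,m^{2d}}{N^m}\Bigl(\frac mN\Bigr)^m\le\sum_{m=1}^N m^{2d}\Bigl(\frac mN\Bigr)^m e^{-m(m-1)/(2N)}.$$
The terms with $m\le N/2$ total at most $N^{-1}\sum_m m^{2d+1}2^{1-m}$. The others total at most $N^{2d+1}e^{-(N-2)/8}$. This proves the claim.

Now fix $\delta$ whose core has defect greater than $d$, so that also $n>d$. If the discrete partition is compatible, then $q\mapsto\rho_q(a)$ is constant on each fibre of the map $q\mapsto q\cdot a$ on $K$. This has probability at most $k^{-d}$.

For $k=2$ there is no intermediate partition. For $k\ge3$, (1) and (3) show that some intermediate partition is compatible with probability at most $k^k(2/k)^d$.

Since $d$ is arbitrary, $\rho$ is collapsing with probability tending to 1. Proposition 2 finishes the proof. ∎

## 6. Free semigroups

### 6.1 A criterion

For distinct states $p,q$ put
$$\alpha(p,q)=\limsup_{m\to\infty}\bigl|\{w\in\Sigma^m:p\cdot w\ne q\cdot w\}\bigr|^{1/m},\qquad\alpha=\max_{p\ne q}\alpha(p,q).$$
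The inverse Mealy automaton has transitions $q*j=q\cdot\rho_q^{-1}(j)$, so that $q^{-1}|_w=(q*w)^{-1}$. Define $\alpha'(p,q)$ and $\alpha'$ in the same way, using $*$.

Synchronization was used to produce free semigroups in [16, 4, 13]. The next criterion compares rates of synchronization, and does not assume that either automaton is synchronizing.

**Proposition 7.** *Suppose the states define pairwise distinct automorphisms, and let $S\subseteq Q$ with $|S|\ge2$. Assume one of the following:*

- *$\alpha'(p,q)>\alpha$ for all distinct $p,q\in S$;*
- *$\alpha(p,q)>\alpha'$ for all distinct $p,q\in S$.*

*Then $S$ freely generates a free semigroup.*

*Proof.* Passing to the inverse automaton exchanges the two hypotheses and preserves the conclusion. So assume the first. For automorphisms $g,h$ put
$$D_m(g,h)=\bigl|\{w\in\Sigma^m:g|_w\ne h|_w\}\bigr|.$$
This is Sidki's activity [15] of $gh^{-1}$. Since $(gf)|_w=g|_{f(w)}f|_w$, every automorphism $f$ satisfies
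$$D_m(gf,hf)=D_m(g,h).\tag{6}$$

Let $d_\ell(m)$ be the maximum of $D_m(u,v)$ over all products $u,v$ of exactly $\ell$ states. We claim that, for every $\ell$,
$$\limsup_{m\to\infty}d_\ell(m)^{1/m}\le\alpha.\tag{7}$$
This is clear for $\ell\le1$. For $\ell\ge2$ write $u=u_1s$ and $v=v_1t$ with $s,t\in Q$. At most $d_1(m)$ words $w\in\Sigma^m$ satisfy $s\cdot w\ne t\cdot w$.

Write each remaining word as $w=xy$, where $x$ is its shortest prefix with $s\cdot x=t\cdot x$, and put $j=|x|$. There are at most $k\,d_1(j-1)$ possibilities for $x$ if $j\geq1$, and at most one if $j=0$. With $r=s\cdot x$ we have $u|_x=u_2r$ and $v|_x=v_2r$, where $u_2,v_2$ are products of $\ell-1$ states. By (6), at most $d_{\ell-1}(m-j)$ words $y$ give $u|_{xy}\ne v|_{xy}$. Therefore
$$d_\ell(m)\le d_1(m)+d_{\ell-1}(m)+k\sum_{j=1}^m d_1(j-1)\,d_{\ell-1}(m-j).$$
By induction, the right side is $O(m\beta^m)$ for every $\beta>\alpha$. This proves (7).

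Suppose $pu=qv=f$ in the group, where $p,q\in S$ are distinct and $u,v$ are products of equally many states. By (6),
$$D_m(p^{-1},q^{-1})=D_m(p^{-1}f,\,q^{-1}f)=D_m(u,v).$$
Because the states are distinct automorphisms, the left side has growth rate $\alpha'(p,q)>\alpha$. This contradicts (7), so there is no such relation.

Finally, suppose two distinct words over $S$ are equal in the group. Cancel their longest common prefix to obtain a relation $U=V$. If both words are nonempty, then $UV=VU$ is a relation of the excluded form. If, say, $V$ is empty, choose $q\in S$ different from the first letter of $U$. Then $Uq=qU$ has the excluded form. ∎

### 6.2 Proof of Theorem C

Let $L$ be the matrix indexed by the two-element subsets of $Q$ whose entry $L(e,f)$ counts the letters mapping $e$ onto $f$. Define $L'$ in the same way from $*$.

The sum of row $\{p,q\}$ of $L^m$ counts the words $w\in\Sigma^m$ with $p\cdot w\ne q\cdot w$. So $\alpha$ is the spectral radius of $L$. If all entries of $L$ are positive, the Perron–Frobenius theorem gives $\alpha(p,q)=\alpha$ for every pair. The same statements hold for $L'$.

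Fix an $\varepsilon$-thick automaton, so that $\alpha$ is fixed, and let $\rho$ be random. Implied constants depend on $N$ and $\varepsilon$ only.

**Step 1: every map occurs often.** The sequences $(q*j)_{j\in\Sigma}$, for $q\in Q$, are independent uniform rearrangements of the sequences $(q\cdot i)_{i\in\Sigma}$. For a map $\varphi:Q\to Q$, let $X_\varphi$ count the letters $j$ with $q*j=\varphi(q)$ for all $q$. Then $\mathbb EX_\varphi\ge\varepsilon^Nk$.

The indicators of two distinct letters are non-positively correlated, since $m(m-1)/(k(k-1))\le(m/k)^2$ for $0\le m\le k$. Hence $\operatorname{Var}X_\varphi\le\mathbb EX_\varphi$. Put $\gamma=\varepsilon^N/2$. By Chebyshev's inequality, the event
$$E=\{X_\varphi\ge\gamma k\text{ for all }\varphi\}$$
has probability $1-O(1/k)$. On $E$, all entries of $L'$ are positive.

**Step 2: $\Pr(\alpha'=\alpha)=O(k^{-1/2})$.** Fix a two-element set $e=\{p,q\}$, and let
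$$J=\{j\in\Sigma:\ p*j\in e,\ \ q*j\in e,\ \ r*j=p\text{ for all }r\notin e\}.$$
Condition on the following data $\mathcal F$: all values $r*j$ with $r\ne p$, the set $J$, and the values $p*j$ with $j\notin J$. These data determine
$$s=|\{j\in J:p*j=p\}|\qquad\text{and}\qquad t=|\{j\in J:q*j=p\}|.$$
Permuting the values $p*j$ within $J$ does not change $\mathcal F$. So, conditionally, $\{j\in J:p*j=p\}$ is a uniform $s$-element subset of $J$, and
$$Y=|\{j\in J:p*j=q*j=p\}|$$
is hypergeometric.

The data $\mathcal F$ determine all entries of $L'$ except $L'(e,e)$:

- Rows indexed by pairs not containing $p$ are determined, and so are all contributions of letters outside $J$.
- In a row $\{p,r\}$ with $r\notin e$, the letters of $J$ contribute $|J|-s$ to column $e$ and nothing elsewhere.
- In row $e$, the letters of $J$ contribute $s+t-2Y$ to column $e$ and nothing elsewhere.

Let $E'$ be the event that $s$, $t$, $|J|-s$ and $|J|-t$ are all at least $\gamma k$, and that all entries of $L'$ other than $L'(e,e)$ are positive. This event is determined by $\mathcal F$ and contains $E$.

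On $E'$, the matrix $L'$ is irreducible or of size one. Its spectral radius is then a strictly increasing function of $L'(e,e)$. So at most one value of $Y$ gives $\alpha'=\alpha$.

Put $\theta=s/|J|$, which lies in $[\gamma,1-\gamma]$ on $E'$. For every $y$,
$$\Pr(Y=y\mid\mathcal F)=\frac{\Pr(\mathrm{Bin}(t,\theta)=y)\ \Pr(\mathrm{Bin}(|J|-t,\theta)=s-y)}{\Pr(\mathrm{Bin}(|J|,\theta)=s)}.$$
By Stirling's formula, on $E'$ the numerator is $O(1/k)$ and the denominator is at least a constant times $k^{-1/2}$. This proves Step 2.

**Step 3: conclusion.** The permutations $\rho_q$ are pairwise distinct except with probability at most $N^2/k!$. So with probability $1-O(k^{-1/2})$, the states define distinct automorphisms, $L'$ is positive, and $\alpha'\ne\alpha$.

If $\alpha'>\alpha$, Proposition 7 applies with $S=Q$. If $\alpha>\alpha'$, it applies to a pair with $\alpha(p,q)=\alpha$, and it applies with $S=Q$ if $L$ is positive. This proves (1).

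For (2), let $\delta$ be uniform. By Chebyshev's inequality, with probability $1-O_N(1/k)$ every map $Q\to Q$ is induced by at least $k/(2N^N)$ letters. The automaton is then $1/(2N^N)$-thick and $L$ is positive. The argument above applies with $S=Q$ in both cases. ∎
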